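\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Coherent states along all classical trajectories of the time-dependent Calogero-Sutherland model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N$ harmonic oscillators with inverse-square pair interactions, the squeeze- and displacement-type transformations give coherent states in which the gas is only dilated and translated. It is shown that every trajectory of the interacting classical system is followed by an exact wave function, for arbitrary time-dependent mass, frequency and external force. In units of the instantaneous oscillator length, the mean-square deviation per particle never exceeds $1+3\ln N$, whatever the trajectory and the coupling $\lambda>0$. The classical coupling is $\hbar^2\lambda^2$, and no such bound is possible with $\hbar^2\lambda(\lambda-1)$. The same wave functions resolve the identity with a positive measure. It follows that the $N$-body position distribution of any state of finite energy is reproduced at all times, with a logarithmic error, by a single ensemble of classical trajectories. The dynamics therefore becomes classical for large $N$ at any fixed coupling.
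\end{abstract}
\maketitle

\section{Introduction}

The coherent states of a harmonic oscillator solve the Schr\"odinger equation exactly, stay close to any prescribed classical trajectory, and resolve the identity \cite{Glauber}. In an interacting system, a wave packet is generally known to follow a trajectory only for small $\hbar$ and for a limited time \cite{Hepp}. Inverse-square interactions allow more. Sutherland found an exact breathing state in a well of time-dependent frequency \cite{SCoherent}. Song then showed that, for interactions homogeneous of degree $-2$, a unitary transformation removes the time dependence of the mass and frequency. If the interactions are translation invariant, a second transformation displaces the gas and removes an external force \cite{Song}. These transformations have been widely used \cite{scaling}. Applied to a stationary state, however, they give only self-similar motion, with a number of parameters that does not grow with $N$. Jastrow solutions without scale invariance have been found for Hamiltonians with additional interactions \cite{YdC}.

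In this paper, we will consider $N\ge2$ bosons with the Calogero-Sutherland Hamiltonian \cite{CS}
\begin{equation}
H(t)=\sum_{i=1}^N\Big(\frac{p_i^2}{2M(t)}+\frac{M(t)w^2(t)}{2}x_i^2-F(t)x_i\Big)
+\frac{1}{M(t)}\sum_{i<j}\frac{\hbar^2\lambda(\lambda-1)}{(x_i-x_j)^2},
\label{H}
\end{equation}
where $\lambda>0$ and the wave functions behave as $|x_i-x_j|^\lambda$ at coincident points. The mass is positive and continuously differentiable, while $w^2$ and $F$ are real and continuous. The model will be compared with the classical system
\begin{equation}
\frac{d}{dt}(M\dot Q_i)+Mw^2Q_i=F+\frac{2\hbar^2\lambda^2}{M}\sum_{j\ne i}\frac1{(Q_i-Q_j)^3},
\qquad Q_1<\dots<Q_N .
\label{cl}
\end{equation}

Two lines of earlier work bear on this comparison. The first is the theory of Dunkl operators \cite{Dunkl,exchange}, which supplies states labelled by $N$ complex numbers. They are the kernels of a Segal-Bargmann transform \cite{Rosler,SB}, and their labels rotate under the time evolution \cite{GS}; for two particles see Ref.~\cite{AC}. To our knowledge, they have not been shown to be localized on the trajectories of the interacting $N$-body system. The second is hydrodynamics, where the classical coupling $\hbar\lambda$ is familiar from collective field theory \cite{hydro}. Recently Bulchandani and Essler derived an exact transport equation for a one-body Wigner function, valid in both the quantum and the classical model without the well \cite{BE}. That equation does not tell which classical data correspond to a given quantum state, and it does not determine the $N$-body distribution.

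We will show that, for \emph{every} solution of Eq.~(\ref{cl}), there is an exact wave function in which the ordered positions $x_{(1)}\le\dots\le x_{(N)}$ satisfy
\begin{equation}
\Big\langle\frac1N\sum_{i=1}^N\big[x_{(i)}-Q_i(t)\big]^2\Big\rangle\le(1+3\ln N)\,\ell^2(t)
\qquad\text{for all }t.
\label{main}
\end{equation}
Here $\ell(t)$ is the width of a one-body Gaussian packet in the same well. For comparison, the squared radius of the gas in its ground state is of order $\lambda N\ell^2$. No semiclassical parameter is assumed to be small. Sutherland's state and Song's displaced version of it belong to the trajectories obtained by dilating and translating the equilibrium configuration. We will further show that \emph{any} state of finite energy is followed, with similar accuracy, by a probability distribution of solutions of Eq.~(\ref{cl}).

The next section introduces the wave functions and proves Eq.~(\ref{main}) in a stronger, exponential form. Section III applies it to special cases and to large $N$, and examines its sharpness. Section IV treats arbitrary states, and Sec.~V contains a summary and discussions.

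\section{The coherent states and the classical trajectories}

\subsection{Exact wave functions}

Let $u,v$ be real solutions of $d(M\dot x)/dt+Mw^2x=0$ with $\Omega=M(u\dot v-v\dot u)>0$, and let $x_p$ solve the same equation with $F$ on the right-hand side. Define $\rho>0$, $\tau$, $\ell$ and $\delta_F$ by
\begin{equation}
u+iv=\rho e^{i\tau},\qquad \ell=\rho\sqrt{\hbar/\Omega},\qquad
\dot\delta_F=\tfrac12M(w^2x_p^2-\dot x_p^2).
\end{equation}
The case $\hbar=M=w=1$, $F=0$ will be called the unit system. By Ref.~\cite{Song}, its solutions $\psi(\tau,y)$ are mapped unitarily onto the solutions for $H(t)$ through
\begin{equation}
\Psi(t,x)=\ell^{-N/2}\exp\Big\{\frac i\hbar\sum_i\Big[\frac{M\dot\rho}{2\rho}(x_i-x_p)^2+M\dot x_px_i+\delta_F\Big]\Big\}\,\psi(\tau,y),
\qquad y_i=\frac{x_i-x_p}{\ell}.
\label{U}
\end{equation}
We have $\dot\tau=\hbar/M\ell^2$ and $d(M\dot\ell)/dt+Mw^2\ell=\hbar^2/M\ell^3$. Hence the substitution $Q_i=x_p+\ell q_i(\tau)$ turns Eq.~(\ref{cl}) into the equations of motion of
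\begin{equation}
h_g=\sum_i\frac{p_i^2+q_i^2}2+\sum_{i<j}\frac{g^2}{(q_i-q_j)^2}
\label{hg}
\end{equation}
with $g=\lambda$. It is thus enough to treat the unit system, whose coordinates we denote again by $x$.

Let $s_{ij}$ exchange particles $i$ and $j$, and put
\[
n=\frac{N(N-1)}2,\qquad \Gamma=\sum_{i<j}s_{ij},\qquad
S_{ii}=\sum_{k\ne i}s_{ik},\qquad S_{ij}=-s_{ij}\quad(i\ne j).
\]
We remove the factor $|\Delta|^\lambda$, $\Delta=\prod_{i<j}(x_j-x_i)$, from the wave functions and work in $\mathcal H=L^2(\mathbb R^N,|\Delta|^{2\lambda}dx)$. The physical states are the symmetric elements of $\mathcal H$.

The following facts are standard \cite{Dunkl,exchange,Rosler}. The operators
\begin{equation}
D_i=\partial_i+\lambda\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j}
\end{equation}
commute and are skew-symmetric on Schwartz functions. With $a_i=(x_i+D_i)/\sqrt2$,
\begin{equation}
[a_i,a_j]=0,\qquad [a_i,a_j^\dagger]=[D_i,x_j]=\delta_{ij}+\lambda S_{ij},\qquad
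\sum_ix_iD_i=x\cdot\partial+\lambda(n-\Gamma).
\label{ccr}
\end{equation}
The Hamiltonian of the unit system is $H_s=\sum_ia_i^\dagger a_i+N/2+\lambda\Gamma$. Its normalized ground state $\varphi_0\propto e^{-x^2/2}$ has energy $\mathcal E_0=N/2+\lambda n$. The vectors $f(a^\dagger)\varphi_0$, with $f$ a polynomial, are dense in $\mathcal H$, and have energy $\mathcal E_0+m$ if $f$ is homogeneous of degree $m$. The formula
\begin{equation}
(f,f')_D=[\bar f(D)f'](0)=\langle f(a^\dagger)\varphi_0,f'(a^\dagger)\varphi_0\rangle
\label{Fischer}
\end{equation}
defines a scalar product on polynomials in which $D_i$ is adjoint to $x_i$.

The Dunkl kernel $E(x,z)$ is the entire function with $D_iE=z_iE$ and $E(0,z)=1$. It is symmetric in its two arguments, has real Taylor coefficients, is invariant under simultaneous permutations, and obeys $E(cx,z)=E(x,cz)$. For $z\in\mathbb C^N$ and $z^2=\sum_iz_i^2$, the Schwartz functions $\varphi_z=e^{-z^2/2}E(\sqrt2x,z)\varphi_0$ satisfy
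\begin{equation}
a_i\varphi_z=z_i\varphi_z,\qquad \sigma\varphi_z=\varphi_{\sigma z},\qquad
\langle\varphi_\zeta,\varphi_\eta\rangle=E(\bar\zeta,\eta),
\label{phi}
\end{equation}
where $\sigma$ is any permutation.

On $\varphi_z$, the operator $a_i^\dagger$ acts as the Dunkl operator in $z_i$. Equation (\ref{ccr}) then gives $H_s\varphi_z=(z\cdot\partial_z+\mathcal E_0)\varphi_z$. Put
\[
\Phi_z=\frac1{N!}\sum_\sigma\varphi_{\sigma z},\qquad J(x,z)=\frac1{N!}\sum_\sigma E(x,\sigma z),
\]
so that $\|\Phi_z\|^2=J(\bar z,z)$. We obtain the normalized exact solutions
\begin{equation}
\psi_z(\tau,x)=\frac{e^{-i\mathcal E_0\tau}}{\sqrt{J(\bar z,z)}}\,|\Delta(x)|^\lambda\,\varphi_0(x)\,
\exp\big(-\tfrac12e^{-2i\tau}z^2\big)\,J(\sqrt2x,e^{-i\tau}z).
\label{psi}
\end{equation}
Their images under Eq.~(\ref{U}) will be denoted by $\Psi_z$.

\subsection{Labels of the classical trajectories}

For $g>0$ and a phase point $(q,p)$ with $q_1<\dots<q_N$, let
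\begin{equation}
Z=\frac{X+iL}{\sqrt2},\qquad X_{jk}=q_j\delta_{jk},\qquad
L_{jj}=p_j,\qquad L_{jk}=\frac{ig}{q_j-q_k}\quad(j\ne k).
\label{Lax}
\end{equation}
With $\mathbf e=(1,\dots,1)^T$ one has
\begin{equation}
[Z,Z^\dagger]=g(\mathbf e\mathbf e^\dagger-1).
\label{moment}
\end{equation}
We call the eigenvalues $z_1,\dots,z_N$ of $Z$ the \emph{label} of the phase point. By the Lax equation for $h_g$, they evolve as $e^{-i\tau}z$ \cite{OP}. A trajectory is labelled by its phase point at $\tau=0$.

The result of this section is the following. \emph{If $Q(t)$ is any solution of Eq.~(\ref{cl}) and $z$ is its label for $g=\lambda$, then for all $t$ and $0\le\theta<1$,}
\begin{equation}
\Big\langle\exp\Big\{\frac{\theta}{\ell^2}\sum_i\big[x_{(i)}-Q_i(t)\big]^2\Big\}\Big\rangle_{\Psi_z(t)}
\le\frac{(N!)^2}{(1-\theta)^{N/2}} .
\label{exp}
\end{equation}
Equation (\ref{main}) follows from Jensen's inequality with $\theta=2/3$, since $3\ln N!+\frac34N\ln3\le N(1+3\ln N)$.

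We first check that, for each $g>0$, every unordered $z$ labels exactly one phase point. This is the Kempf-Ness argument \cite{KN} applied to the matrix description of the model \cite{OP,matrix}. Consider the pairs $(Y,b)$, consisting of a matrix with eigenvalues $\bar z_j$ and a vector, for which
\[
W(Y,b)=\det(b,Yb,\dots,Y^{N-1}b)\ne0 .
\]
They form a single orbit under $(Y,b)\to(GYG^{-1},Gb)$, because $Y$ is a companion matrix in the basis $Y^kb$. Orthonormalizing this basis brings the pair, by a unitary $G$, to the form
\begin{equation}
b=(\beta_0,0,\dots,0)^T,\quad Y_{j+1,j}=\beta_j,\quad Y_{ij}=0\ \ (i>j+1),\qquad
|W|=\prod_{j=0}^{N-1}\beta_j^{N-j},
\label{Hess}
\end{equation}
with all $\beta_j>0$. In this form the function $\tr Y^\dagger Y+b^\dagger b-g\ln|W|^2$ has compact sublevel sets, so it attains its minimum.

Along $G=e^{cB}$, with $B\neq0$ Hermitian, the first derivative of this function is $2\tr B([Y,Y^\dagger]+bb^\dagger-g)$. The second derivative is $4\|[B,Y]\|_2^2+4|Bb|^2>0$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. By polar decomposition, the orbit therefore contains exactly one solution of
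\begin{equation}
[Y,Y^\dagger]+bb^\dagger=g,
\label{crit}
\end{equation}
up to unitary equivalence.

Write this solution as $Y^\dagger=(X+iL)/\sqrt2$ with $X,L$ Hermitian, and diagonalize $X$. The diagonal of Eq.~(\ref{crit}) gives $|b_j|^2=g$, so we may take $b=\sqrt g\,\mathbf e$. The other entries then give Eq.~(\ref{Lax}). Conversely, a phase point with label $z$ gives the solution $(Z^\dagger,\sqrt g\,\mathbf e)$ of Eq.~(\ref{crit}), and this solution has $W\ne0$. Indeed, if $\Pi$ projects onto the orthogonal complement of all $Y^kb$, then Eq.~(\ref{crit}) gives $g\tr\Pi=-\|(1-\Pi)Y\Pi\|_2^2$, so $\Pi=0$.

Until the last step of the proof, we fix a $z$ with distinct components. We will use the classical counterparts of the $a_i$ \cite{EG}. Let $(q,p)$ have label $z$ at coupling $g$, and let $\mathcal V_g$ be the Hilbert space of functions on the $N!$ points $(\sigma q,\sigma p)$. Let $\hat q_i,\hat p_i$ multiply by the coordinates of the point, and put
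\[
P_i=\hat p_i+ig\sum_{j\ne i}\frac1{\hat q_i-\hat q_j}s_{ij},\qquad A_i=\frac{\hat q_i+iP_i}{\sqrt2}.
\]
The $P_i$ are the classical Dunkl operators. They are Hermitian, commute with each other, and satisfy $[\hat q_i,P_j]=igS_{ij}$. Hence
\begin{equation}
[A_i,A_j]=0,\qquad[A_i,A_j^\dagger]=gS_{ij}.
\label{ccl}
\end{equation}

On functions symmetric in the particles $2,\dots,N$, the operator $A_1$ acts as the matrix $Z$. The constant function is therefore an eigenvector of $\sum_iA_i^m$ with eigenvalue $\mathbf e^\dagger Z^m\mathbf e$, which equals $\tr Z^m$ by Eq.~(\ref{moment}). The common eigenspace of these power sums contains a joint eigenvector of the $A_i$, whose eigenvalues must be a permutation of $z$. Permuting it, we get a basis $f_\zeta$ of $\mathcal V_g$, indexed by the permutations $\zeta$ of $z$, with
\[
A_if_\zeta=\zeta_if_\zeta,\qquad \sigma f_\zeta=f_{\sigma\zeta}.
\]
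We normalize it so that $f_S=\sum_\zeta f_\zeta/N!$ is a unit vector, and define the Gram matrix
\begin{equation}
C_g(\zeta,\eta)=\langle f_\zeta,f_\eta\rangle .
\end{equation}
For $g=0$ we define $\mathcal V_0$ by declaring the $f_\zeta$ orthogonal. Then Eq.~(\ref{ccl}) still holds, and $C_0$ is $N!$ times the unit matrix.

Finally, Eq.~(\ref{ccl}) gives
\[
\Big[\sum_iA_i^\dagger A_i,A_j\Big]=-g\sum_{i\ne j}s_{ij}(A_j-A_i)=-g[\Gamma,A_j].
\]
Thus $\sum_iA_i^\dagger A_i+g\Gamma$ is diagonal in the basis $f_\zeta$. It is also Hermitian and commutes with permutations, so
\begin{equation}
\sum_iA_i^\dagger A_i+g\Gamma=\text{a real number}.
\label{scalar}
\end{equation}

\subsection{Three inequalities}

At $g=\lambda$, the commutators in Eqs.~(\ref{ccr}) and (\ref{ccl}) differ only by $\delta_{ij}$, as for free oscillators. To use this, we need to compare the classical and quantum Gram matrices. Inequalities between matrices are meant in the sense of quadratic forms.

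\emph{(i) The classical Gram matrix decreases with the coupling:}
\begin{equation}
C_{g'}\le C_g\qquad(0\le g<g').
\label{mono}
\end{equation}

Let $T:\mathcal V_g\to\mathcal V_{g'}$ send $f_\zeta$ to $f'_\zeta$. It commutes with permutations and satisfies $A_i'T=TA_i$. We have to show that $\|T\|=1$. Let $\mathcal T$ be the top eigenspace of $T^\dagger T$, take a unit vector $f\in\mathcal T$, and put $f'=Tf/\|T\|$. Then also $f=T^\dagger f'/\|T\|$. For $A=\sum_i\xi_iA_i$ with real $\xi_i$, these relations give
\[
\|A'f'\|\le\|Af\|,\qquad \|A^\dagger f\|\le\|A'^\dagger f'\| .
\]
Hence $\langle f',[A',A'^\dagger]f'\rangle\ge\langle f,[A,A^\dagger]f\rangle$. Each $s_{ij}$ has the same expectation value in $f$ and $f'$. Since $g'>g$, Eq.~(\ref{ccl}) implies
\begin{equation}
\sum_{i<j}(\xi_i-\xi_j)^2s_{ij}\ge0\quad\text{on }\mathcal T.
\label{pos}
\end{equation}

Suppose that $\mathcal T$ contains an irreducible representation whose Young diagram has $m\ge1$ boxes below the first row. By Pieri's rule \cite{Macdonald}, it contains a vector that is symmetric in the first $N-m$ particles and transforms, in the last $m$, according to the diagram with the first row removed. Take $\xi_i=0$ on the first group and $\xi_i=1$ on the second. The operator in Eq.~(\ref{pos}) is then $\Gamma$ minus the corresponding sums within the two groups. Each of these three sums acts as the sum of the contents (column minus row) of the boxes of its diagram \cite{Macdonald}. Removing the first row raises the content of each of the $m$ remaining boxes by one. The operator thus has eigenvalue $-m$, contrary to Eq.~(\ref{pos}). Therefore $\mathcal T$ is spanned by $f_S$, and $\|T\|=1$ by the normalization.

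\emph{(ii) The classical Gram matrix dominates the quantum one:}
\begin{equation}
\big[E(\bar\zeta,\eta)\big]_{\zeta,\eta}\le E(\bar z,z)\,C_\lambda .
\label{dom}
\end{equation}

Let $K_\kappa(\zeta,\eta)=E(\kappa\bar\zeta,\eta)$ for $0\le\kappa\le1$. The last identity of Eq.~(\ref{ccr}) gives
\begin{equation}
\kappa\frac{dK_\kappa}{d\kappa}=\mathcal L_\kappa K_\kappa,\qquad
(\mathcal L_\kappa K)(\zeta,\eta)=\kappa(\bar\zeta\cdot\eta)K(\zeta,\eta)+\lambda\sum_{i<j}\big[K(\zeta,s_{ij}\eta)-K(\zeta,\eta)\big].
\label{ode}
\end{equation}
We let $\mathcal L_\kappa$ act on the Hermitian matrices that commute with permutations. It has three properties.

First, $e^{c\mathcal L_\kappa}$ preserves positivity for $c\ge0$. The first term of $\mathcal L_\kappa$ generates entrywise multiplication by the positive matrix $e^{c\kappa\bar\zeta\cdot\eta}$. The second generates multiplication by $e^{c\lambda(\Gamma-n)}$, a positive matrix commuting with $K$. The Schur product theorem and the Trotter formula give the assertion.

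Second, $\mathcal L_\kappa$ is symmetric for the pairing $(K|K')=\sum_{\zeta,\eta}K(\zeta,\eta)K'(\zeta,\eta)$. This pairing equals $\tr K^TK'$, so it is nonnegative on positive matrices.

Third, the matrix elements of Eq.~(\ref{scalar}) at $g=\lambda/\kappa$ show that $\mathcal L_\kappa C_{\lambda/\kappa}=\Lambda(\kappa)C_{\lambda/\kappa}$ with a real $\Lambda(\kappa)$.

Choose $0<\kappa_0<\dots<\kappa_m=1$ with $\kappa_k=e^c\kappa_{k-1}$. By Eq.~(\ref{mono}), the matrices $C^{(k)}=C_{\lambda/\kappa_k}$ increase with $k$. Start from $K^{(0)}=K_0$, whose entries are all $1$, and from $\gamma_0=1$, and set
\[
K^{(k)}=e^{c\mathcal L_{\kappa_k}}K^{(k-1)},\qquad\gamma_k=e^{c\Lambda(\kappa_k)}\gamma_{k-1}.
\]
We claim that
\begin{equation}
0\le K^{(k)}\le\gamma_kC^{(k)},\qquad (C^{(k)}|K^{(k)})\ge(N!)^2\gamma_k .
\label{ind}
\end{equation}
For $k=0$ this holds because the symmetric part of $\sum_\zeta c_\zeta f_\zeta$ is $(\sum_\zeta c_\zeta)f_S$ and $\|f_S\|=1$. The first relation passes from $k-1$ to $k$ on applying $e^{c\mathcal L_{\kappa_k}}$ to $0\le K^{(k-1)}\le\gamma_{k-1}C^{(k)}$. For the second, we use
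\[
(C^{(k)}|K^{(k)})=e^{c\Lambda(\kappa_k)}(C^{(k)}|K^{(k-1)})\ge e^{c\Lambda(\kappa_k)}(C^{(k-1)}|K^{(k-1)}).
\]

At $k=m$, the inequality $C_\lambda\le C_0$ gives
\[
(N!)^2\gamma_m\le N!\tr K^{(m)}=(N!)^2K^{(m)}(z,z).
\]
Hence $K^{(m)}\le K^{(m)}(z,z)C_\lambda$. As $m\to\infty$ with $\kappa_0$ fixed, $K^{(m)}$ tends to the value at $\kappa=1$ of the solution of Eq.~(\ref{ode}) that equals $K_0$ at $\kappa_0$. Since $\Gamma\le n$ and $|\bar\zeta\cdot\eta|\le|z|^2$, this value differs from $K_1$ by at most $e^{|z|^2}\|K_0-K_{\kappa_0}\|_2$. Letting $\kappa_0\to0$ proves Eq.~(\ref{dom}).

\emph{(iii) Symmetrization costs at most a factor $N!$:}
\begin{equation}
E(\bar z,z)\le N!\,J(\bar z,z).
\label{Marcus}
\end{equation}
At $\lambda=0$ this is Marcus' inequality for permanents, and the inductive step below is a case of Lieb's \cite{perm}.

We first show that $(f,s_{12}f)_D\ge0$ on the space $\mathcal K$ of homogeneous polynomials of a given degree with $D_1f=0$. The Cherednik operator $O=x_2D_2+\lambda s_{12}$ is Hermitian and satisfies $O\ge-\lambda$. It preserves $\mathcal K$, because $[D_1,x_2]=-\lambda s_{12}$ and $D_1s_{12}=s_{12}D_2$. For $f,f'\in\mathcal K$,
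\begin{equation}
(f',s_{12}Of)_D=(f',x_1s_{12}D_2f)_D+\lambda(f',f)_D=\lambda(f',f)_D.
\label{Ch}
\end{equation}
So the compression of $s_{12}$ to $\mathcal K$ is $\lambda O^{-1}$. Since $\|s_{12}\|=1$, a negative eigenvalue of $O$ on $\mathcal K$ could only be $-\lambda$, with an eigenvector satisfying $s_{12}f=-f$. Such an $f$ would obey $D_2f=0$ and have the form $(x_1-x_2)f'$. Then $(f,f)_D=(f',(D_1-D_2)f)_D=0$, which is impossible. Hence $O>0$ on $\mathcal K$, and the assertion follows.

Now let $\varphi$ be a linear combination of those $\varphi_\zeta$ for which $\zeta_m=z_m$. We claim that $\langle\varphi,s_{jm}\varphi\rangle\ge0$ for $j\neq m$. The definition of $E$ gives $E(x,\zeta+c\mathbf e)=e^{c\sum_ix_i}E(x,\zeta)$. Shifting all $\zeta$ by $-z_m\mathbf e$ therefore multiplies their Gram matrix by a positive constant, and we may assume $z_m=0$. The homogeneous parts of $E(x,\zeta)$ are then annihilated by $D_m$. Moreover, $E(\bar\zeta,\eta)$ is the sum of the products (\ref{Fischer}) of the homogeneous parts of $E(x,\zeta)$ and $E(x,\eta)$. The claim follows degree by degree from the preceding paragraph.

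Let $\Sigma_m$ be the sum of all permutations of the first $m$ particles, and take $\varphi=\Sigma_{m-1}\varphi_z/(m-1)!$. Since $\Sigma_m=(1+\sum_{j<m}s_{jm})\Sigma_{m-1}$,
\[
\langle\varphi_z,\Sigma_m\varphi_z\rangle
=(m-1)!\Big\langle\varphi,\Big(1+\sum_{j<m}s_{jm}\Big)\varphi\Big\rangle
\ge(m-1)!\,\|\varphi\|^2=\langle\varphi_z,\Sigma_{m-1}\varphi_z\rangle .
\]
Combining these inequalities for $m=2,\dots,N$ gives Eq.~(\ref{Marcus}).

\subsection{Localization}

Let $(q,p)$ have label $z$ at $g=\lambda$, and now let $T:\mathcal V_\lambda\to\mathcal H$ send $f_\zeta$ to $\varphi_\zeta$. Then $T$ commutes with permutations, $a_iT=TA_i$, and $Tf_S=\Phi_z$. Equation (\ref{dom}) says that $\|T\|^2\le E(\bar z,z)$. Together with $\dim\mathcal V_\lambda=N!$ and Eq.~(\ref{Marcus}), this gives
\begin{equation}
\|T\|_2^2\le(N!)^2\,\|\Phi_z\|^2 .
\label{HS}
\end{equation}
Let $T_\sigma(x)$ be the image of the unit vector supported at $(\sigma q,\sigma p)$. Since $\|f_S\|=1$, the Cauchy-Schwarz inequality gives
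\begin{equation}
|\Phi_z(x)|^2\le\sum_\sigma|T_\sigma(x)|^2 .
\label{pt}
\end{equation}

We bound the right-hand side by a weighted estimate of Agmon's type \cite{Agmon}. For maps $B$ from $\mathcal V_\lambda$ to Schwartz functions, define
\[
\alpha_iB=a_iB-BA_i,\qquad\alpha_i^\dagger B=a_i^\dagger B-BA_i^\dagger .
\]
These operations are adjoint in the Hilbert-Schmidt product. If $B$ commutes with permutations, the exchange terms of Eqs.~(\ref{ccr}) and (\ref{ccl}) cancel:
\begin{equation}
[\alpha_i,\alpha_i^\dagger]B=(1+\lambda S_{ii})B-\lambda BS_{ii}=B,
\qquad\text{so that}\qquad
\|\alpha_i^\dagger B\|_2^2-\|\alpha_iB\|_2^2=\|B\|_2^2 .
\label{cancel}
\end{equation}
This cancellation is what selects $g=\lambda$.

Take $B=\chi T$, where $\chi(x)$ is real, smooth, symmetric, and constant outside a compact set. Then $\alpha_iB=(\partial_i\chi)T/\sqrt2$ and $(\alpha_i+\alpha_i^\dagger)B=\sqrt2(x_iB-B\hat q_i)$. Summing Eq.~(\ref{cancel}) over $i$, we find
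\begin{equation}
\sum_\sigma\int\Big[2|x-\sigma q|^2\chi^2-(x-\sigma q)\cdot\nabla\chi^2-N\chi^2\Big]\,|T_\sigma|^2\,|\Delta|^{2\lambda}dx=0 .
\label{Stein}
\end{equation}
By convolution with a radial mollifier, this remains true when $\chi$ is Lipschitz instead of smooth.

Let $d(x)=\min_\sigma|x-\sigma q|$. Then $d^2=\sum_i(x_{(i)}-q_i)^2$ and $|\nabla d|\le1$. For $c>0$, put $d_c=\min(d,c)$ and $\chi^2=e^{\theta d_c^2}$, and let
\[
I(\theta)=\sum_\sigma\int e^{\theta d_c^2}|T_\sigma|^2|\Delta|^{2\lambda}dx .
\]
Since $d_c\le|x-\sigma q|$, we have $(x-\sigma q)\cdot\nabla\chi^2\le2\theta|x-\sigma q|^2\chi^2$. Equation (\ref{Stein}) therefore gives
\begin{equation}
2(1-\theta)I'(\theta)\le NI(\theta),\qquad\text{and hence}\qquad I(\theta)\le(1-\theta)^{-N/2}\|T\|_2^2 .
\end{equation}
Letting $c\to\infty$ and using Eqs.~(\ref{HS}) and (\ref{pt}), we obtain
\begin{equation}
\int e^{\theta d^2}|\Phi_z|^2|\Delta|^{2\lambda}dx\le(N!)^2(1-\theta)^{-N/2}J(\bar z,z).
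\label{static}
\end{equation}

The discriminant of the characteristic polynomial of $Z$ is real analytic in $(q,p)$, and it is nonzero when the particles are far apart. Phase points with distinct $z_j$ are thus dense, and Fatou's lemma extends Eq.~(\ref{static}) to all phase points. The quantum and classical labels both evolve as $e^{-i\tau}z$, so Eq.~(\ref{static}) applies at every $\tau$. The transformation (\ref{U}) then gives Eq.~(\ref{exp}).

\section{Applications}

We now apply the result to three cases: the self-similar states, the hard-core gas, and a large system at fixed coupling.

\subsection{Self-similar states}

For $z=0$ we have $J=1$, and $\psi_z$ is the ground state. With $F=0$, $\Psi_z$ is then the state in Eq.~(33) of Ref.~\cite{Song}, which contains that of Ref.~\cite{SCoherent}. The phase point with label $0$ is stationary. It is the equilibrium of $h_g$, where the $q_i$ are $\sqrt g$ times the zeros of the $N$th Hermite polynomial and $|q|^2=gn$ \cite{OP}. The other labels supply the full $2N$-parameter family of classical motions. In particular, each classical multi-soliton solution in the harmonic well \cite{AGK} is followed for all times by an exact wave function, with the accuracy of Eq.~(\ref{main}).

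\subsection{Hard-core bosons}

For $\lambda=1$, $J(x,z)$ is proportional to $\det(e^{x_iz_j})/\Delta(x)\Delta(z)$. Thus $|\psi_z|^2$ is the distribution of a Slater determinant of $N$ Gaussian packets. However strongly the packets overlap, Eq.~(\ref{exp}) locates the particles near a trajectory of the interacting system $h_{g=1}$.

If the $z_j$ are real and their separations tend to infinity, the variance of each $x_{(i)}$ at $\tau=0$ tends to $\ell^2/2$. The factor $1+3\ln N$ in Eq.~(\ref{main}) therefore cannot be replaced by anything less than $1/2$, and the bound is optimal up to the logarithm.

\subsection{Large $N$ at fixed coupling}

For any function $f$ with $|f'|\le1$, Eq.~(\ref{main}) gives
\begin{equation}
\Big\langle\Big|\frac1N\sum_if(x_i)-\frac1N\sum_if\big(Q_i(t)\big)\Big|^2\Big\rangle\le(1+3\ln N)\,\ell^2 .
\label{density}
\end{equation}
This should be compared with the size of the gas. In the unit system, $|x|^2=H_s+\frac12\sum_i(a_i^2+a_i^{\dagger2})$. For any state of mean energy $\mathcal E$, the average of $\langle|x|^2\rangle$ over a period is therefore $\mathcal E\ge\mathcal E_0>\lambda n$. Relative to the corresponding radius $\ell\sqrt{\mathcal E/N}$, the root-mean-square error is $O(\sqrt{\ln N/\lambda N})$. The quantum number density thus approaches the classical one as $N\to\infty$, uniformly in time and in the trajectory. No smoothness of the flow is assumed, so the formation of shocks does not limit this statement.

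The same identity shows that the classical coupling cannot be taken directly from Eq.~(\ref{H}). Let $q$ be the equilibrium of $h_g$ with $0<g<\lambda$. For \emph{any} state of finite energy there is a time at which $\langle|x|^2\rangle\ge\lambda n$, whereas $|q|^2=gn$. At that time the triangle inequality gives
\begin{equation}
\Big\langle\frac1N\sum_i(x_{(i)}-q_i)^2\Big\rangle\ge\frac{N-1}2\big(\sqrt\lambda-\sqrt g\big)^2 .
\end{equation}
For $\lambda>1$ and $g^2=\lambda(\lambda-1)$, the deviation thus grows linearly in $N$, whatever wave function is chosen.

\section{A generalization to arbitrary states}

\subsection{Resolution of the identity}

Let $Y$ be a random $N\times N$ matrix with $Y_{ij}=0$ for $i>j+1$, whose other entries are independent and have rotation-invariant distributions. Let $|Y_{ij}|^2$ have the gamma distribution of unit scale, with shape $1$ for $i\le j$ and shape $\lambda(N-j)$ for $i=j+1$. Denote the law of $Y$ by $\mu$ and its eigenvalues by $z$. \emph{For every $\lambda>0$ and every symmetric $\Phi\in\mathcal H$,}
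\begin{equation}
\int|\langle\Phi_z,\Phi\rangle|^2\,d\mu=\|\Phi\|^2 .
\label{res}
\end{equation}

For integer $\lambda$ this is a form of the scalar product of the Chern-Simons matrix model \cite{matrix}. We continue it in $\lambda$ in the manner of the $\beta$ ensembles \cite{DE}. A related connection between non-Hermitian random matrices and the Calogero model appears in Ref.~\cite{XCR}. The existence of a positive measure for the space of all, not necessarily symmetric, functions is a different question, raised in Refs.~\cite{SB,GS}.

Since $\langle\Phi_z,f(a^\dagger)\varphi_0\rangle=f(\bar z)$ for symmetric $f$, Eq.~(\ref{res}) follows by density once we show that
\begin{equation}
\int\overline{f(z)}\,f'(z)\,d\mu=(f,f')_D
\label{mom}
\end{equation}
for homogeneous symmetric polynomials. Both sides vanish for unequal degrees. Both sides are also polynomials in $\lambda$: on the left, $f$ and $f'$ are polynomials in the entries of $Y$, and the moments of a gamma distribution are polynomials in its shape. It is therefore enough to take $\lambda=k+1$ with $k=0,1,2,\dots$.

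Give all entries of a full matrix $Y$ and a vector $b$ the standard complex Gaussian distribution. Successive Householder rotations bring the pair to the form (\ref{Hess}). The entries on and above the diagonal remain independent Gaussians, and the $\beta_j^2$ are independent gamma variables of shape $N-j$. Weighting by $|W|^{2k}$ changes these shapes to $\lambda(N-j)$. Conjugation by a random diagonal unitary matrix supplies the phases of the subdiagonal. Hence the left side of Eq.~(\ref{mom}) equals
\begin{equation}
\frac{\langle fW^k,f'W^k\rangle}{\langle W^k,W^k\rangle}
=\frac{\langle W^k,\bar f(\partial_Y)(f'W^k)\rangle}{\langle W^k,W^k\rangle},
\label{gauss}
\end{equation}
where the brackets denote the Gaussian scalar product. It remains to prove the radial-part formula (cf.\ Ref.~\cite{EG})
\begin{equation}
f(\partial_Y)(f'W^k)=[f(D)f']\,W^k .
\label{radial}
\end{equation}

Consider first $f(\partial_Y)=\tr\partial_Y^2$. Both sides are polynomials that are multiplied by $(\det G)^k$ under $(Y,b)\to(GYG^{-1},Gb)$. We may therefore evaluate them at $Y=\operatorname{diag}(z)$ with distinct $z_i$, where $W=\Delta(z)\prod_lb_l$. Write $z_{ij}=z_i-z_j$, and switch on the two entries $Y_{ij}=\epsilon$ and $Y_{ji}=\epsilon'$. To second order, $z_i$ and $z_j$ shift by $\pm\epsilon\epsilon'/z_{ij}$. The matrix is diagonalized by the $G$ with unit diagonal, $G_{ij}=\epsilon/z_{ij}$ and $G_{ji}=-\epsilon'/z_{ij}$. With $z'$ the shifted eigenvalues, we thus have
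\[
W=\Delta(z')\prod_lb_l\;
\frac{\big(1+\epsilon b_j/(z_{ij}b_i)\big)\big(1-\epsilon'b_i/(z_{ij}b_j)\big)}{1+\epsilon\epsilon'/z_{ij}^2}
\]
to this order. In the $k$th power of the last fraction, the coefficient of $\epsilon\epsilon'$ is $-k(k+1)/z_{ij}^2$. So $\tr\partial_Y^2$ acts on $f'\Delta^k$ as
\[
\sum_i\partial_i^2+2\sum_{i<j}\Big[\frac{\partial_i-\partial_j}{z_{ij}}-\frac{k(k+1)}{z_{ij}^2}\Big]
=\Delta^k\Big[\sum_i\partial_i^2+2\lambda\sum_{i<j}\frac{\partial_i-\partial_j}{z_{ij}}\Big]\Delta^{-k}.
\]
Here we used that $\Delta$ is harmonic and that $|\nabla\ln\Delta|^2=2\sum_{i<j}z_{ij}^{-2}$ for real $z$. The last bracket is $\sum_iD_i^2$ on symmetric functions, as required.

A general $f$ of degree $m$ is reached by Heckman's argument \cite{Heckman}. We have $[\frac12\sum_jD_j^2,x_i]=D_i$ and $[\frac12\tr\partial_Y^2,Y_{ij}]=\partial/\partial Y_{ji}$. The $m$-fold commutators of these two second-order operators with $f$ are therefore $m!f(D)$ and $m!f(\partial_Y)$. This proves Eq.~(\ref{radial}), and with it Eq.~(\ref{res}).

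\subsection{The classical ensemble of a quantum state}

Let $|\Delta|^\lambda\Phi(\tau)$ be any normalized solution of the unit system with mean energy $\mathcal E<\infty$, and let $\Psi(t)$ be its image under Eq.~(\ref{U}). By Eq.~(\ref{res}),
\begin{equation}
d\nu=|\langle\Phi_z,\Phi(0)\rangle|^2d\mu
\label{nu}
\end{equation}
is a probability measure. The phase point is a Borel function of its label, being the inverse of a continuous bijection between $\sigma$-compact spaces. Thus $\nu$ defines an ensemble of solutions $Q(t)$ of Eq.~(\ref{cl}), fixed once and for all.

\emph{For every $t$ and $0<\varepsilon<1$, there is a joint distribution of $x$ and $Q$, with marginals $|\Psi(t,x)|^2dx$ and $\nu$, under which}
\begin{equation}
\frac1N\sum_i\big[x_{(i)}-Q_i(t)\big]^2\le4\,\ell^2(t)\,\ln\frac{8\mathcal E+4N^2}{\varepsilon}
\label{all}
\end{equation}
\emph{with probability at least $1-\varepsilon$.}

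To prove this, consider $R=\tr Y^\dagger Y$. Under $\mu$, it has a gamma distribution of shape $\omega=N(N+1)/2+\lambda n$ and is independent of $Y/\sqrt R$. Weighting $\mu$ by $|f(z)|^2$, with $f$ normalized and homogeneous of degree $m$, changes the shape to $\omega+m$. Polynomials of different degrees remain orthogonal when any function of $R$ is inserted, since $\mu$ is invariant under $Y\to e^{i\phi}Y$. It follows that
\begin{equation}
\bar R\equiv\int R\,d\nu=\omega+\mathcal E-\mathcal E_0=\mathcal E+N^2/2 .
\end{equation}
Furthermore, $J(\bar z,z)$ is the sum of $|f(z)|^2$ over an orthonormal basis of homogeneous symmetric polynomials. For $c>0$ this gives
\[
\int e^{-cR}J(\bar z,z)\,d\mu=(1+c)^{-\omega}\prod_{j=1}^N\frac1{1-(1+c)^{-j}}
\le\prod_{j=1}^N\frac1{(1+c)^j-1}\le\frac1{N!\,c^N}.
\]
Choosing $c=N/R_0$, we find for any $R_0>0$ that
\begin{equation}
\int_{R\le R_0}J(\bar z,z)\,d\mu\le\frac1{N!}\Big(\frac{eR_0}N\Big)^N .
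\label{count}
\end{equation}

Now fix $\tau$, a distance $r$, and a closed set $\mathcal A$ of ordered configurations. By Eq.~(\ref{res}), the map $V:\Phi\mapsto\langle\Phi_{e^{-i\tau}z},\Phi\rangle$ is an isometry from the symmetric states into $L^2(\mu)$, and $|V\Phi(\tau)|^2d\mu=d\nu$. Let $\Pi_1$ be the projector onto the event that $q(\tau)\in\mathcal A$ and $R\le R_0$. Let $\Pi_2$ be the projector onto the $x$ whose ordered configuration is farther than $r$ from $\mathcal A$. Equation (\ref{static}) with $\theta=1/2$ and Eq.~(\ref{count}) give
\begin{equation}
\|\Pi_1V\Pi_2\|_2^2\le(N!)^22^{N/2}e^{-r^2/2}\int_{R\le R_0}J(\bar z,z)\,d\mu
\le(\sqrt2\,eR_0)^Ne^{-r^2/2}\equiv\delta^2 .
\end{equation}
Hence $\|\Pi_1V\Phi(\tau)\|\le\|(1-\Pi_2)\Phi(\tau)\|+\delta$. Both norms are at most $1$. Using also Markov's inequality for $R$, we obtain
\begin{equation}
\nu\{q(\tau)\in\mathcal A\}\le\|(1-\Pi_2)\Phi(\tau)\|^2+2\delta+\bar R/R_0 .
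\label{Prok}
\end{equation}

Take $R_0=2\bar R/\varepsilon$ and $r^2=4N\ln(8\bar R/\varepsilon)$. Since $2\sqrt2e<8$, $\bar R\ge1$ and $N\ge2$, we have $\delta\le\varepsilon/8$. The last two terms of Eq.~(\ref{Prok}) then add up to less than $\varepsilon$. Strassen's theorem \cite{Strassen} states the following: if two probability measures satisfy $P(\mathcal A)\le P'(\mathcal A^r)+\varepsilon$ for all closed $\mathcal A$, where $\mathcal A^r$ is the closed $r$-neighborhood, then they have a joint distribution in which the distance exceeds $r$ with probability at most $\varepsilon$. Together with Eq.~(\ref{U}), this proves Eq.~(\ref{all}).

Equation (\ref{Prok}) is linear in the density matrix, so Eq.~(\ref{all}) also holds for mixed states, such as thermal states. Relative to the radius $\ell\sqrt{\mathcal E/N}$, the error decreases with $\mathcal E$. At fixed $\lambda$ and $\varepsilon$ it is therefore $O(\sqrt{\ln N/N})$, uniformly over all states of finite energy and all times.

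\section{Summary and discussions}

Every classical trajectory of the time-dependent Calogero-Sutherland model has been shown to carry an exact wave function that obeys the Gaussian bound (\ref{exp}) at all times. The states obtained by squeezing and displacing the ground state correspond to the single label $z=0$. Because the wave functions resolve the identity, the correspondence extends to the $N$-body position distribution of any state of finite energy. It becomes exact, on the scale of the gas, as $N\to\infty$ at fixed $\lambda$.

The estimates concern the positions at a given time. They do not resolve the interparticle spacing of a dense gas, where the quantum and classical correlations differ. The logarithm in Eq.~(\ref{main}) comes entirely from the factor $(N!)^2$ in Eq.~(\ref{HS}), and we do not know whether it can be removed.

The transformations of Ref.~\cite{Song} apply to general interactions of degree $-2$, whereas the present results use the exchange algebra of the pair interaction. The cancellation in Eq.~(\ref{cancel}) has the same form for other finite reflection groups. The proofs of Eqs.~(\ref{mono}) and (\ref{Marcus}), however, are specific to permutations, so the corresponding statements for the three-body interaction model remain open.

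\end{document}
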